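\documentclass{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\K}{\mathbb{K}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ve}{\vec e}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}
\title[Two-periodic dominos and the sine-Gordon covariance]{Two-periodic dominos and the sine-Gordon two-point function: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

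\begin{abstract}
We give a short proof of Mason's theorem that the two-point function of the height field of near-critical two-periodic domino tilings converges to that of the sine-Gordon field at the free fermion point. We compute the spectral density of the height function exactly on the lattice and pass to the limit by dominated convergence. No asymptotics of the inverse Kasteleyn matrix are needed. The proof applies to all test functions of mean zero, so it removes the disjoint support condition of the original theorem. It also corrects the constant in that theorem from $1/(4\pi)$ to $1/\pi$.
\end{abstract}
\maketitle

\section{Introduction}
The height function of a uniformly random domino tiling converges to the Gaussian free field \cite{Ken}. Periodic weights can instead put the model in a smooth phase, where correlations decay exponentially \cite{KOS}. An intermediate regime appears when the weights approach the uniform ones at a rate proportional to the mesh. Chhita \cite{Ch} showed that the fluctuations in this regime are not Gaussian. Mason \cite{M} identified their two-point function with that of the sine-Gordon field $SG(4\pi,z)$ constructed by Bauerschmidt and Webb \cite{BW}.

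The proof in \cite{M} works in position space. It reduces the inverse Kasteleyn matrix to a single contour integral, analyses that integral by a variant of Laplace's method, identifies the limit with Bessel functions, and sums the resulting correlations along paths. Here we work in Fourier space and use two observations. First, the height increments form a gradient, so all their covariances are determined by the covariance of a horizontal increment with a vertical one. Second, a Feynman parameter turns the Fourier transform of this one covariance into an integral whose scaling limit can be taken under the integral sign.

The result is as follows. Test functions may be complex valued.

\begin{theorem}\label{main}
Fix $z\in\R\setminus\{0\}$ and put $a=1-C|z|\eps$, with $C=4\sqrt2\,\pi e^{-\gamma/2}$ and $\gamma$ the Euler--Mascheroni constant. If $f_1,f_2\in C_c^\infty(\R^2)$ satisfy $\int f_1=\int f_2=0$, then
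\begin{equation}\label{mainlimit}
\lim_{\eps\to0}\E_a[h_\eps(f_1)h_\eps(f_2)]=\frac1\pi\,\E_{SG(4\pi,z)}[\varphi(f_1)\varphi(f_2)].
\end{equation}
Here $h_\eps$ is the height field (Definition \ref{fielddef}) of the two-periodic dimer model on $\eps\Z^2$ with weights $a$ and $1$.
\end{theorem}

Section \ref{secdimer} describes the dimer model and states Theorem \ref{asymp}, on the scaling limit of its spectral density. Section \ref{secSG} recalls the sine-Gordon covariance. Section \ref{secheight} deduces Theorem \ref{main} from Theorem \ref{asymp}, and Section \ref{secasymp} proves Theorem \ref{asymp}. The proof quotes two facts, both also quoted in \cite{M}: the determinantal formula for the dimer measure, and the formula of \cite{BW} for the right-hand side of \eqref{mainlimit}.

\begin{remark}
Theorem 1 of \cite{M} assumes that $f_j=\partial g_j+\overline\partial h_j$ with $g_j,h_j\in C_c^\infty(\R^2)$, where the supports of $g_1,h_1$ are disjoint from those of $g_2,h_2$. Such $f_j$ have mean zero, so Theorem \ref{main} covers them.
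\end{remark}

\begin{remark}
The constant in \eqref{mainlimit} is printed as $1/(4\pi)$ in \cite{M}, where $h$ and $\varphi$ are defined as they are here. That value is correct for $h/2$, but not for $h$. The computations in \cite{M} themselves give $1/\pi$. The gradient correlations of $h$ in its Section 4 have prefactor $\lambda^2/(4\pi^2)$, and the matching correlations of $\varphi$ in its Section 3 have prefactor $B^2A^2z^2/(2\pi^2)$, where $\lambda^2=2A^2z^2$ and $B^2=\pi$. Note also that $h\approx\varphi/\sqrt\pi$ matches one unit of height with one period of $\cos(\sqrt{4\pi}\varphi)$.
\end{remark}

\begin{remark}
The individual tools are known. Chhita \cite{Ch} expresses the inverse Kasteleyn matrix through a massive Green function. Lemma \ref{spectral} is a form of the lattice Ward identity; see \cite{GMT} for such identities for dimers. The use of a Feynman parameter on the lattice, as in Lemma \ref{feynman}, is borrowed from the $1/N$ expansion of spin models; see Campostrini and Rossi \cite[Section 8]{CR}. Our contribution is the exact formula \eqref{exact} for the height function and the proof built on it.
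\end{remark}

\begin{remark}
Berestycki, Mason and Rey \cite{BMR} develop a theory of discrete massive holomorphic functions and use it to prove convergence of all moments for near-critical dimers in bounded Temperleyan domains, addressing a conjecture from \cite{BH}. The present paper, like \cite{M}, concerns only the two-point function in the full plane.
\end{remark}

\section{The dimer model}\label{secdimer}
Write $\T=(-\pi,\pi)^2$, $\ve_1=(1,0)$ and $\ve_2=(0,1)$. Our Fourier transforms are $\widehat f(p)=\int f(x)e^{-ip\cdot x}dx$ on $\R^2$ and $\widehat F(p)=\sum_nF(n)e^{-ip\cdot n}$ on $\Z^2$.

Divide the vertices of the square grid $\Z^2$ into \emph{cells} indexed by $n\in\Z^2$. Cell $n$ consists of two black and two white vertices,
\[
b_0(n)=2n,\qquad b_1(n)=2n+(1,1),\qquad w_0(n)=2n+(1,0),\qquad w_1(n)=2n+(0,1).
\]
The four edges within a cell have weight $a\in(0,1)$, and the face they surround is called an \emph{$a$-face}. Edges between different cells have weight $1$.

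The Kasteleyn matrix $\K(b,w)$ equals $a$ on vertical edges within a cell and $-1$ on vertical edges between cells. On horizontal edges it equals $ia$ and $-i$ respectively, and its other entries vanish. It is a convolution operator in the cell index. With $d_j=a-e^{iq_j}$, its symbol and the inverse of its symbol are
\begin{equation}\label{symbol}
\begin{pmatrix} i\overline{d_1}&\overline{d_2}\\ d_2& id_1\end{pmatrix}
\qquad\text{and}\qquad
\frac1{D(q)}\begin{pmatrix} -id_1&\overline{d_2}\\ d_2& -i\overline{d_1}\end{pmatrix},
\end{equation}
where
\[
D(q)=|d_1|^2+|d_2|^2=2(1-a)^2+2a\sum_{j=1}^2(1-\cos q_j).
\]
Introduce the massive Green function
\[
G(n)=\int_\T\frac{dq}{(2\pi)^2}\frac{e^{iq\cdot n}}{D(q)},
\]
which is real, even in each coordinate and symmetric in the two coordinates. By \eqref{symbol},
\begin{equation}\label{Kinv}
\Big(\K^{-1}\big(w_j(m+n),b_k(m)\big)\Big)_{j,k=0}^1=
\begin{pmatrix}
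-i\big(aG(n)-G(n+\ve_1)\big)& aG(n)-G(n-\ve_2)\\
aG(n)-G(n+\ve_2)& -i\big(aG(n)-G(n-\ve_1)\big)
\end{pmatrix}.
\end{equation}

The Gibbs measure $\P_a$ on dimer configurations is determined by the following formula \cite{KOS}: distinct edges $e_j=(b_j,w_j)$, $1\le j\le N$, are all covered by dimers with probability
\[
\det\big(\K(b_j,w_j)\K^{-1}(w_k,b_j)\big)_{j,k=1}^N.
\]
This is the measure of \cite{M}. Indeed, multiplying the row or column of each vertex in cell $n$ by $(-1)^{n_1+n_2}$ leaves these determinants unchanged and turns $\K$ into the matrix used there (in rotated coordinates). The measure is invariant under translations of the cells. If $\ind_e$ is the indicator that $e$ is covered, then for distinct edges $e=(b,w)$ and $e'=(b',w')$,
\begin{equation}\label{cov}
\begin{gathered}
\E_a[\ind_e]=\K(b,w)\K^{-1}(w,b),\\
\Cov(\ind_e,\ind_{e'})=-\K(b,w)\K(b',w')\K^{-1}(w,b')\K^{-1}(w',b).
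\end{gathered}
\end{equation}
By \eqref{symbol} and Parseval's identity, every row and column of $\K^{-1}$ has squared $\ell^2$ norm $G(0)$. Each vertex lies on four edges, so the Cauchy--Schwarz inequality gives
\begin{equation}\label{summable}
\sum_{e'}|\Cov(\ind_e,\ind_{e'})|\le1+4G(0)\qquad\text{for every edge }e.
\end{equation}

Let $\mathsf N_n,\mathsf S_n,\mathsf E_n,\mathsf W_n$ be the indicators of the north, south, east and west edges of cell $n$. These edges are $(b_1,w_1)$, $(b_0,w_0)$, $(b_1,w_0)$ and $(b_0,w_1)$. By \eqref{Kinv} and \eqref{cov}, all four indicators have mean $a(aG(0)-G(\ve_1))$. Hence the jointly stationary fields
\[
X_1(n)=\mathsf E_n-\mathsf W_{n+\ve_1},\qquad X_2(n)=\mathsf S_{n+\ve_2}-\mathsf N_n
\]
are centred. They will be the increments of the height function. For $p\in\T$ with $p_1p_2\ne0$, put $\xi_j=e^{ip_j}-1$ and
\begin{equation}\label{rhodef}
\rho_{jk}(p)=\sum_{n\in\Z^2}e^{-ip\cdot n}\,\E_a[X_j(n)X_k(0)],\qquad
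\rho_a(p)=\frac{\rho_{12}(p)}{\xi_1\overline{\xi_2}}.
\end{equation}
The series converge absolutely by \eqref{summable}. We call $\rho_a$ the \emph{spectral density}. Its scaling limit is given by the next theorem, which we prove in Section \ref{secasymp}.

\begin{theorem}\label{asymp}
Fix $\mu>0$ and let $a=1-\mu\delta/\sqrt2$, where $\delta>0$ is so small that $a\ge1/2$. Then $\delta^2|\rho_a|$ is bounded by a constant depending only on $\mu$. Moreover, for every $p\in\R^2$ with $p_1p_2\ne0$,
\begin{equation}\label{Cmu}
\lim_{\delta\to0}\delta^2\rho_a(\delta p)=\frac1\pi C_\mu(p),\qquad\text{where}\quad
C_\mu(p)=\int_0^1\frac{(1-u^2)\,du}{4\mu^2+(1-u^2)|p|^2}.
\end{equation}
\end{theorem}

\section{The sine-Gordon field}\label{secSG}
Formally, $SG(4\pi,z)$ is the Gaussian free field with covariance $(-\Delta)^{-1}$, reweighted by the exponential of $2z\int:\!\cos(\sqrt{4\pi}\varphi(x))\!:dx$. For $z\ne0$ it is constructed in \cite{BW} as a probability measure on $\mathcal S'(\R^2)$. We need only its two-point function.

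\begin{theorem}[{\cite[Theorem 1.3]{BW}}]\label{thmBW}
Let $z\in\R\setminus\{0\}$ and $\mu=4\pi e^{-\gamma/2}|z|$. For $f_1,f_2\in C_c^\infty(\R^2)$,
\begin{equation}\label{BWformula}
\E_{SG(4\pi,z)}[\varphi(f_1)\varphi(f_2)]=\int_{\R^2}\frac{dp}{(2\pi)^2}\widehat{f_1}(p)\widehat{f_2}(-p)
\bigg[\frac1{|p|^2}-\frac{4\mu^2\arsinh(|p|/2\mu)}{|p|^3\sqrt{4\mu^2+|p|^2}}\bigg].
\end{equation}
\end{theorem}

\begin{lemma}\label{bracket}
The square bracket in \eqref{BWformula} equals $C_\mu(p)$.
\end{lemma}
\begin{proof}
Put $s=|p|$ and $t=\sqrt{4\mu^2+s^2}$. The integrand in \eqref{Cmu} is $s^{-2}\big(1-4\mu^2/(t^2-s^2u^2)\big)$, and
\[
\int_0^1\frac{du}{t^2-s^2u^2}=\frac{\artanh(s/t)}{st}=\frac{\arsinh(s/2\mu)}{st}.\qedhere
\]
\end{proof}

\section{The height field}\label{secheight}
Label each face by its centre $x\in(\Z+\frac12)^2$. The height function $h$ vanishes at $(\frac12,\frac12)$ and changes by $\pm(\ind_e-\frac14)$ when we cross an edge $e$, with the plus sign if the white endpoint of $e$ is on our right. Its restriction to the $a$-faces, $H(n)=h(2n+(\frac12,\frac12))$, is the \emph{$a$-height function}. The straight path between neighbouring $a$-faces crosses two edges, with opposite signs, and gives
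\begin{equation}\label{gradient}
H(n+\ve_j)-H(n)=X_j(n),\qquad j=1,2.
\end{equation}
For finitely supported $F:\Z^2\to\C$ we write $\langle H,F\rangle=\sum_nH(n)F(n)$.

\begin{definition}\label{fielddef}
Let $f\in C_c^\infty(\R^2)$, $\eps>0$ and $\delta=2\eps$. The \emph{height field} and the \emph{$a$-height field} are
\[
h_\eps(f)=\eps^2\sum_{x\in(\Z+1/2)^2}h(x)f(\eps x),\qquad
H_\eps(f)=\langle H,F\rangle\quad\text{with}\quad F(n)=\int_{\delta n+[0,\delta)^2}f.
\]
\end{definition}

We first show that $\rho_a$ describes the whole covariance of $H$.

\begin{lemma}\label{spectral}
If $F_1,F_2:\Z^2\to\C$ are finitely supported and each has sum zero, then
\begin{equation}\label{spectralformula}
\E_a[\langle H,F_1\rangle\langle H,F_2\rangle]=\int_\T\frac{dp}{(2\pi)^2}\widehat{F_1}(p)\widehat{F_2}(-p)\rho_a(p).
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{gradient}, $X_1(n+\ve_2)-X_1(n)=X_2(n+\ve_1)-X_2(n)$, and so $\xi_2\rho_{1k}=\xi_1\rho_{2k}$. Thus $\rho_{jk}/(\xi_j\overline{\xi_k})$ does not depend on $j$. Stationarity gives $\rho_{kj}=\overline{\rho_{jk}}$, so this ratio does not depend on $k$ either. Hence $\rho_{jk}=\xi_j\overline{\xi_k}\rho_a$ for all $j,k$, and Fourier inversion gives
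\[
\E_a[X_k(m)X_j(n)]=\int_\T\frac{dp}{(2\pi)^2}\big(e^{-ip\cdot m}\,\overline{\xi_k}\big)\big(e^{ip\cdot n}\xi_j\big)\rho_a(p).
\]
This is \eqref{spectralformula} for $F_1=\ind_{\{m+\ve_k\}}-\ind_{\{m\}}$ and $F_2=\ind_{\{n+\ve_j\}}-\ind_{\{n\}}$. Such differences span the finitely supported functions of sum zero.
\end{proof}

For the rest of this section $a$ is as in Theorem \ref{main}, $\mu=4\pi e^{-\gamma/2}|z|$ and $\delta=2\eps$. Then $a=1-\mu\delta/\sqrt2$, as in Theorem \ref{asymp}.

\begin{proposition}\label{aheight}
The limit \eqref{mainlimit} holds with $H_\eps$ in place of $h_\eps$.
\end{proposition}
\begin{proof}
Let $F_j$ correspond to $f_j$ as in Definition \ref{fielddef}, so that $\sum_nF_j(n)=\int f_j=0$. Put $\psi_j(p)=\widehat{F_j}(\delta p)$ for $p\in\delta^{-1}\T$, and $\psi_j(p)=0$ otherwise. By Lemma \ref{spectral},
\[
\E_a[H_\eps(f_1)H_\eps(f_2)]=\int_{\delta^{-1}\T}\frac{dp}{(2\pi)^2}\,\psi_1(p)\psi_2(-p)\,\delta^2\rho_a(\delta p).
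\]
As $\delta\to0$ we have $\psi_j\to\widehat{f_j}$ pointwise. Parseval's identity and the Cauchy--Schwarz inequality give
\[
\|\psi_j\|_2^2=(2\pi)^2\delta^{-2}\sum_n|F_j(n)|^2\le(2\pi)^2\|f_j\|_2^2=\|\widehat{f_j}\|_2^2.
\]
Hence $\psi_j\to\widehat{f_j}$ in $L^2(\R^2)$, by Fatou's lemma applied to $2|\psi_j|^2+2|\widehat{f_j}|^2-|\psi_j-\widehat{f_j}|^2\ge0$. Therefore $\psi_1(p)\psi_2(-p)\to\widehat{f_1}(p)\widehat{f_2}(-p)$ in $L^1(\R^2)$. By Theorem \ref{asymp}, the factor $\delta^2\rho_a(\delta p)$ is uniformly bounded and converges almost everywhere to $C_\mu(p)/\pi$. So we may pass to the limit in the integral, and Theorem \ref{thmBW} and Lemma \ref{bracket} identify the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $f\in C_c^\infty(\R^2)$ have mean zero. Proposition \ref{aheight}, applied to $f$ and $\overline f$, shows that $\E_a|H_\eps(f)|^2$ stays bounded. It therefore suffices to prove that $h_\eps(f)-H_\eps(f)\to0$ in $L^2(\P_a)$.

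For a face $x$, define $n(x)\in\Z^2$ by $x\in2n(x)+[0,2)^2$. Then
\begin{gather}
h_\eps(f)-H_\eps(f)=\sum_nH(n)\Big[\eps^2\sum_{x:\,n(x)=n}f(\eps x)-F(n)\Big]+R,\label{split}\\
R=\eps^2\sum_x\big(h(x)-H(n(x))\big)f(\eps x).\nonumber
\end{gather}
The square bracket is $O(\eps^4)$ by the midpoint rule. It vanishes unless $|n|=O(\eps^{-1})$, and $|H(n)|\le|n_1|+|n_2|$. So the sum over $n$ in \eqref{split} is $O(\eps)$, uniformly over configurations.

Each difference $h(x)-H(n(x))$ is a sum of at most two terms $\pm(\ind_e-\frac14)$, with $e$ within distance $2$ of $x$. Its mean is therefore bounded, and depends only on the class of $x$ modulo $2\Z^2$. On each of the four classes, $\eps^2\sum_xf(\eps x)\to\frac14\int f=0$. Thus $\E_a[R]\to0$.

Furthermore $R=\sum_ec_e(\ind_e-\frac14)$, where the $c_e$ are deterministic and $O(\eps^2)$, and only $O(\eps^{-2})$ of them are nonzero. By \eqref{summable}, $R$ has variance $O(\eps^2+\eps^2G(0))$. Finally $\eps^2G(0)\to0$ by bounded convergence, because $\eps^2/D(q)\le1/(4\mu^2)$ and $\eps^2/D(q)\to0$ for $q\in\T\setminus\{0\}$.
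\end{proof}

\section{Asymptotics of \texorpdfstring{$\rho_a$}{the spectral density}}\label{secasymp}
\subsection{An expression for \texorpdfstring{$\rho_a$}{the spectral density}}
In this subsection $a\in(0,1)$ is arbitrary, $p\in\T$ satisfies $p_1p_2\ne0$, and $\theta=p/2$.

\begin{lemma}\label{loop}
We have
\begin{equation}\label{loopformula}
\rho_a(p)=a^2\int_\T\frac{dq}{(2\pi)^2}\Big(a^2-\frac{\sin q_1\sin q_2}{\sin\theta_1\sin\theta_2}\Big)\frac1{D(q-\theta)D(q+\theta)}.
\end{equation}
\end{lemma}
\begin{proof}
The variable $X_1(n)$ involves only vertical edges, and $X_2(-\ve_2)=\mathsf S_0-\mathsf N_{-\ve_2}$ only horizontal ones. So \eqref{cov} applies for every $n$. Write $G_{jk}=G(n+(j,k))$. Since $G$ is even, \eqref{Kinv} gives
\begin{align*}
\Cov(\mathsf E_n,\mathsf S_0)&=-a^2(aG_{00}-G_{10})(aG_{00}-G_{01}),\\
\Cov(\mathsf W_{n+\ve_1},\mathsf N_{-\ve_2})&=-a^2(aG_{11}-G_{10})(aG_{11}-G_{01}),\\
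\Cov(\mathsf W_{n+\ve_1},\mathsf S_0)&=-a^2(aG_{10}-G_{00})(aG_{10}-G_{11}),\\
\Cov(\mathsf E_n,\mathsf N_{-\ve_2})&=-a^2(aG_{01}-G_{00})(aG_{01}-G_{11}).
\end{align*}
Add the first two lines and subtract the last two. The terms with coefficient $\pm a^3$ cancel, leaving
\begin{equation}\label{mixed}
\E_a[X_1(n)X_2(-\ve_2)]=-a^4\big(G_{00}^2-G_{10}^2-G_{01}^2+G_{11}^2\big)+2a^2\big(G_{00}G_{11}-G_{10}G_{01}\big).
\end{equation}

Now take Fourier transforms in $n$. By \eqref{rhodef}, the left-hand side becomes $e^{ip_2}\rho_{12}(p)=-\xi_1\xi_2\rho_a(p)$. For $\alpha,\beta\in\Z^2$, the convolution theorem gives
\begin{align*}
\sum_ne^{-ip\cdot n}G(n+\alpha)G(n+\beta)
&=\int_\T\frac{dq}{(2\pi)^2}\frac{e^{i(\theta+q)\cdot\alpha}}{D(\theta+q)}\,\frac{e^{i(\theta-q)\cdot\beta}}{D(\theta-q)}\\
&=\int_\T\frac{dq}{(2\pi)^2}\frac{e^{i\theta\cdot(\alpha+\beta)}\cos(q\cdot(\alpha-\beta))}{D(q-\theta)D(q+\theta)},
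\end{align*}
where the second step uses that the denominator is even in $q$. Since $\cos(q_1+q_2)-\cos(q_1-q_2)=-2\sin q_1\sin q_2$, equation \eqref{mixed} becomes
\[
-\xi_1\xi_2\rho_a(p)=\int_\T\frac{dq}{(2\pi)^2}\frac{-a^4\xi_1\xi_2-4a^2e^{i(\theta_1+\theta_2)}\sin q_1\sin q_2}{D(q-\theta)D(q+\theta)}.
\]
Dividing by $-\xi_1\xi_2=4e^{i(\theta_1+\theta_2)}\sin\theta_1\sin\theta_2$ gives \eqref{loopformula}.
\end{proof}

We cannot yet pass to the limit. After rescaling, the second term of \eqref{loopformula} decays only like $|q|^{-2}$, and it stays finite only through cancellation. The next lemma carries out this cancellation exactly.

\begin{lemma}\label{feynman}
Let $r_j=r_j(u)=\sqrt{1-(1-u^2)\sin^2\theta_j}$. Then
\begin{equation}\label{exact}
\rho_a(p)=a^2\int_0^1du\int_\T\frac{dq}{(2\pi)^2}\,
\frac{a^2-\dfrac{u^2}{r_1r_2}\cos q_1\cos q_2}{\Big(2(1-a)^2+2a\sum_{j=1}^2(1-r_j\cos q_j)\Big)^2}.
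\end{equation}
\end{lemma}
\begin{proof}
In \eqref{loopformula}, use Feynman's identity
\[
\frac1{UV}=\frac12\int_{-1}^1\frac{du}{\big(\frac{1+u}2U+\frac{1-u}2V\big)^2}\qquad(U,V>0)
\]
with $U=D(q-\theta)$ and $V=D(q+\theta)$. The integrand is bounded, so we may integrate over $q$ first. Write $\cos\theta_j+iu\sin\theta_j=r_je^{i\phi_j}$. Then
\[
\tfrac{1+u}2\cos(q_j-\theta_j)+\tfrac{1-u}2\cos(q_j+\theta_j)=\cos q_j\cos\theta_j+u\sin q_j\sin\theta_j=r_j\cos(q_j-\phi_j).
\]
By periodicity we may replace $q_j$ by $q_j+\phi_j$. The denominator then becomes that of \eqref{exact}, which is even in each $q_j$. In the numerator, $\sin q_j$ becomes
\[
\sin(q_j+\phi_j)=\cos\phi_j\sin q_j+\frac{u\sin\theta_j}{r_j}\cos q_j.
\]
Terms odd in $q_1$ or $q_2$ integrate to zero, and the factors $\sin\theta_j$ cancel those in \eqref{loopformula}. What remains is the integrand of \eqref{exact}, which is even in $u$.
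\end{proof}

\subsection{Asymptotic analysis}
\begin{proof}[Proof of Theorem \ref{asymp}]
Evaluate \eqref{exact} at $\delta p\in\T$ and substitute $q=\delta k$. Since $2(1-a)^2=\mu^2\delta^2$,
\[
\delta^2\rho_a(\delta p)=a^2\int_0^1du\int_{\delta^{-1}\T}\frac{dk}{(2\pi)^2}\,
\frac{a^2-\dfrac{u^2}{r_1r_2}\cos(\delta k_1)\cos(\delta k_2)}{\Big(\mu^2+2a\delta^{-2}\sum_{j=1}^2\big(1-r_j\cos(\delta k_j)\big)\Big)^2},
\]
where now $r_j^2=1-(1-u^2)\sin^2(\delta p_j/2)$. As $u\le r_j\le1$, the numerator has modulus at most $2$. For $0\le r\le1$ and $|t|\le\pi$ we have
\[
1-r\cos t\ge\min(1,1-\cos t)\ge t^2/\pi^2.
\]
Since $2a\ge1$, the integrand is bounded in modulus by $2(\mu^2+|k|^2/\pi^2)^{-2}$. This function is integrable on $[0,1]\times\R^2$ and does not depend on $\delta$ or $p$, which proves the uniform bound.

Now fix $p$, $k$ and $u$, and let $\delta\to0$. The numerator tends to $1-u^2$, and
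\[
2\delta^{-2}\big(1-r_j\cos(\delta k_j)\big)\to k_j^2+\tfrac14(1-u^2)p_j^2.
\]
By dominated convergence and the identity $\int_{\R^2}(m^2+|k|^2)^{-2}dk=\pi/m^2$,
\begin{align*}
\lim_{\delta\to0}\delta^2\rho_a(\delta p)
&=\int_0^1du\int_{\R^2}\frac{dk}{(2\pi)^2}\frac{1-u^2}{\big(\mu^2+\frac14(1-u^2)|p|^2+|k|^2\big)^2}\\
&=\frac1\pi\int_0^1\frac{(1-u^2)\,du}{4\mu^2+(1-u^2)|p|^2}=\frac1\pi C_\mu(p).\qedhere
\end{align*}
\end{proof}

\end{document}
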